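\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On polynomial bounds for recurrence in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ and $Q$ be probability distributions on a product of two finite sets. Using the polynomial method, we show that $P^n(A\times B)\geq Q^n(A\times B)^C$, with $C$ independent of $n$, $A$ and $B$, if and only if $P$ and $Q$ have the same marginals and the support of $P$ contains that of $Q$. In particular, $n$ independent copies of a finite stationary Markov chain with positive holding probabilities lie in a given set of measure $\mu$ at two consecutive times with probability at least $\mu^C$. The earlier general bound, due to H\k{a}z\l{}a, Holenstein, and Mossel, was triply exponentially small. We also obtain a polynomial bound for three-term progressions under every product measure with full support and equal marginals.
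\end{abstract}

\maketitle

Ellenberg and Gijswijt~\cite{EG}, building on work of Croot, Lev, and Pach~\cite{CLP}, proved that for odd $p$ a subset of $\F_p^n$ without three-term arithmetic progressions has exponentially small density. Fox and Lov\'asz~\cite{FL} turned this into a counting theorem: a uniformly random progression lies in a given set of density $\mu$ with probability at least $\mu^C$, where $C$ depends only on $p$.

In its counting form the statement makes sense with no group in sight. Let $P$ be a probability distribution on $\ell$-tuples from a finite set $\Omega$, whose $\ell$ marginals are all equal to $\pi$, and which gives positive mass to each constant tuple. Choose $X_1,\ldots,X_\ell\in\Omega^n$ by sampling each of the $n$ coordinates independently from $P$. Is there a constant $C=C(P)$ such that
\begin{equation}\label{eq:question}
\Pr(X_1,\ldots,X_\ell\in A)\geq \pi^n(A)^C
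\end{equation}
for all $n$ and all $A\subseteq\Omega^n$? This question contains several of the main problems left open by~\cite{EG}. For instance, if $P$ is uniform on the $\ell$-term progressions in $\F_p$ and $A$ contains only constant progressions, then the left side of \eqref{eq:question} is $p^{-n}\pi^n(A)$, so \eqref{eq:question} would force $A$ to have exponentially small density. Corners are another instance. So are progressions with restricted differences, for which Conlon, Fox, and Pham~\cite{CFP} have obtained exponential bounds when more than $(p+1)/2$ differences are allowed in each coordinate.

Even the case $\ell=2$ has been open. When $P$ has full support, \eqref{eq:question} follows from the reverse hypercontractive inequality of Mossel, Oleszkiewicz, and Sen~\cite{MOS}, which is closely related to the forbidden intersection theorem of Frankl and R\"odl~\cite{FR}. The general problem was studied by H\k{a}z\l{}a, Holenstein, and Mossel~\cite{HHM}, who call \eqref{eq:question} {\em polynomial same-set hitting}. For $\ell=2$ they proved it when $P$ is symmetric; for arbitrary $P$ they obtained a lower bound which is independent of $n$ but triply exponentially small in a power of $1/\pi^n(A)$. To our knowledge, \eqref{eq:question} was not known even when $X_1$ is uniform in $\F_3^n$ and $X_2-X_1$ is an independent uniform element of $\{0,1\}^n$.

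Here we answer the question for $\ell=2$. In fact we prove more, determining exactly when one distribution on pairs is bounded below by a power of another on all product sets (Theorem~\ref{th:main}). For $\ell=3$, we prove \eqref{eq:question} whenever the support of $P$ is the solution set of a translation-invariant linear equation with nonzero coefficients over a finite field, and whenever $|\Omega|=2$. For general $\ell$, we prove it when $P$ describes consecutive steps of a Markov chain.

\begin{rem}
We do not settle \eqref{eq:question} in general for any $\ell\geq3$. In particular, this note gives no exponential bound for four-term progressions or for corners, and it does not improve the constant $2.756$ in the cap problem.
\end{rem}

The starting point, as in~\cite{CLP} and~\cite{EG}, is a matrix of low rank which becomes diagonal on any set avoiding a certain pattern. Fix an integer $s\geq2$, and regard $\{0,1\}^m$ as a subset of $(\Z/s\Z)^m$. The {\em weight} of an element of $\{0,1\}^m$ is its number of ones.

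\begin{prop}\label{pr:rank}
Let $r$ be a power of $2$. Suppose that $B\subseteq(\Z/s\Z)^m$ contains no pair $x,y$ such that $y-x$ lies in $\{0,1\}^m$ and has weight a positive multiple of $r$. Then
\[
|B|\leq\sum_{i<r}\binom{m}{i}(s-1)^{m-i}.
\]
In particular, if $m=2sr$ then $|B|\leq e^{-r/4}s^m$.
\end{prop}

\begin{rem}
The proof combines two known devices. One is the rank bound for the Sperner capacity of a directed cycle~\cite{CFGLS,Blokhuis,Alon}, which is the case $r=1$. The other is the use of binomial coefficients to detect divisibility by a prime power, as in Frankl and Wilson~\cite{FW}. What matters for us is that when $m=2sr$ only $2s$ weights are forbidden, however large $m$ is.
\end{rem}

\begin{proof}
We work over $\F_2$. Let $I$ be the identity matrix indexed by $\Z/s\Z$, and let $S$ be the matrix whose $a,b$ entry is $1$ if $b=a+1$ and $0$ otherwise. For $J\subseteq\{1,\ldots,m\}$, let $M_J$ be the tensor product of $m$ matrices, the $j$th being $S$ if $j\in J$ and $I+S$ if $j\notin J$. Put
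\[
M=\sum_{|J|<r}M_J.
\]
The $x,y$ entry of $M_J$ is $1$ exactly when $y-x$ lies in $\{0,1\}^m$ and equals $1$ at every position in $J$. So $M_{xy}=0$ unless $y-x\in\{0,1\}^m$, and $M_{xx}=1$. If $y-x\in\{0,1\}^m$ has weight $w\geq1$, then Pascal's identity gives
\[
M_{xy}=\sum_{i<r}\binom{w}{i}=\binom{w-1}{r-1}
\]
in $\F_2$. By Lucas's theorem this is nonzero only when $r$ divides $w$. The restriction of $M$ to $B\times B$ is therefore the identity, and $|B|$ is at most the rank of $M$.

Every column of $I+S$ has exactly two ones, so it lies in the hyperplane of $\F_2^s$ consisting of vectors with coordinate sum zero. Choose a basis $e_0,\ldots,e_{s-1}$ of $\F_2^s$ such that $e_1,\ldots,e_{s-1}$ span this hyperplane. The columns of $M_J$ are then linear combinations of tensors $e_{i_1}\otimes\cdots\otimes e_{i_m}$ in which $e_0$ occurs only at positions in $J$. Hence the columns of $M$ lie in the span of the basis tensors in which $e_0$ occurs fewer than $r$ times. Counting these tensors gives the first assertion.

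After division by $s^m$, the bound is the probability that a binomial variable with parameters $m$ and $1/s$ is less than $r$. When $m=2sr$ this variable has mean $2r$, and Chernoff's inequality bounds the probability by $e^{-r/4}$.
\end{proof}

To pass from this extremal statement to a counting statement we need some notation. Let $\Omega_1,\ldots,\Omega_\ell$ be finite sets. If $P$ is a probability distribution on their product, we view the product measure $P^n$ as a distribution on $\Omega_1^n\times\cdots\times\Omega_\ell^n$. A {\em box} is a set of the form $A_1\times\cdots\times A_\ell$ with $A_i\subseteq\Omega_i^n$. For two distributions $P$ and $Q$, write $Q\preceq P$ if there is a constant $C\geq1$ such that
\[
P^n(\mathcal B)\geq Q^n(\mathcal B)^C
\]
for every $n$ and every box $\mathcal B$; we call $C$ an {\em exponent} for the relation. Write $\Delta_\pi$ for the distribution of the constant tuple $(a,\ldots,a)$, where $a$ has distribution $\pi$. Thus \eqref{eq:question} follows from $\Delta_\pi\preceq P$.

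The relation $\preceq$ is transitive. It is also preserved when $P$ and $Q$ are pushed forward along maps $\Omega_i\to\Omega_i'$, since the preimage of a box is a box. Moreover, it can be applied to just a part of a distribution.

\begin{prop}\label{pr:move}
Suppose that $Q\preceq P$, that $\lambda\geq0$, and that $V$ is a probability distribution with $V\geq\lambda Q$ pointwise. Then $V\preceq V+\lambda(P-Q)$.
\end{prop}

\begin{proof}
Write $V=\lambda Q+(1-\lambda)W$ with $W$ a probability distribution, and put $V'=\lambda P+(1-\lambda)W$. Choose a random set $J\subseteq\{1,\ldots,n\}$ containing each element independently with probability $\lambda$, and sample the coordinates outside $J$ independently from $W$. Fixing these coordinates turns a box $\mathcal B$ into a random box $\mathcal B'$, possibly empty, in the coordinates of $J$. If $C$ is an exponent for $Q\preceq P$, then Jensen's inequality gives
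\[
(V')^n(\mathcal B)=\E\,P^{|J|}(\mathcal B')\geq\E\bigl[Q^{|J|}(\mathcal B')^C\bigr]\geq\bigl(\E\,Q^{|J|}(\mathcal B')\bigr)^C=V^n(\mathcal B)^C.\qedhere
\]
\end{proof}

Now let $D$ be the uniform distribution on the pairs $(x,x)$ in $(\Z/s\Z)^2$, and let $E$ be the uniform distribution on the pairs $(x,x+1)$.

\begin{prop}\label{pr:cycle}
For every $s\geq2$ there is a $\theta\in(0,1]$ such that $D\preceq D+\theta(E-D)$.
\end{prop}

\begin{proof}
For $1\leq j\leq2s$, put $P_j=D+\frac{j}{2s}(E-D)$. We first show that every $A\subseteq(\Z/s\Z)^n$ of density $\mu>0$ satisfies
\begin{equation}\label{eq:some}
\max_{1\leq j\leq 2s}P_j^n(A\times A)\geq(\mu/2)^{C_0},\qquad\text{where } C_0=1+16s\log(2s).
\end{equation}
This is a sampling argument in the manner of Varnavides~\cite{Varnavides} and Fox and Lov\'asz~\cite{FL}.

Let $r$ be the least power of $2$ exceeding $4\log(2/\mu)$, and let $m=2sr$. Then
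\[
e^{-r/4}<\mu/2\qquad\text{and}\qquad m\leq16s\log(2/\mu).
\]
Choose $u\in(\Z/s\Z)^n$ and a function $\sigma:\{1,\ldots,n\}\to\{1,\ldots,m\}$ uniformly and independently, and define $\phi:(\Z/s\Z)^m\to(\Z/s\Z)^n$ by
\[
\phi(z)_i=u_i+z_{\sigma(i)}.
\]
For each fixed $z$, the point $\phi(z)$ is uniformly distributed. So $\phi^{-1}(A)$ has expected density $\mu$, and with probability at least $\mu/2$ its density is at least $\mu/2$. When that happens, Proposition~\ref{pr:rank} provides $z\in(\Z/s\Z)^m$ and $d\in\{0,1\}^m$, of weight $jr$ for some $1\leq j\leq2s$, such that $\phi(z)$ and $\phi(z+d)$ both lie in $A$.

On the other hand, fix $z$, and fix $d$ of weight $jr$. The pairs $(\phi(z)_i,\phi(z+d)_i)$ are independent as $i$ varies. Given $\sigma(i)$, the first entry is uniform and the second exceeds it by $d_{\sigma(i)}$; and $d_{\sigma(i)}=1$ with probability $jr/m=j/(2s)$. So $(\phi(z),\phi(z+d))$ has distribution exactly $P_j^n$. There are at most $(2s)^m$ pairs $(z,d)$, whence
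\[
\mu/2\leq(2s)^m\max_jP_j^n(A\times A)\leq(2/\mu)^{16s\log(2s)}\max_jP_j^n(A\times A).
\]
This is \eqref{eq:some}.

It remains to find a single $j$ which works for all sets. Let $C_1=2sC_0+1$, and suppose that for every $j$ there is a box $\mathcal B_j$, in some dimension $n_j$, with $P_j^{n_j}(\mathcal B_j)<D^{n_j}(\mathcal B_j)^{C_1}$. Let $A_j$ be the intersection of the two sides of $\mathcal B_j$, and let $\mu_j$ be its density. Then $\mu_j=D^{n_j}(\mathcal B_j)$, so
\[
P_j^{n_j}(A_j\times A_j)<\mu_j^{C_1},
\]
and in particular $0<\mu_j<1$. Given $L>0$, choose positive integers $N_j$ with $\mu_je^{-L}\leq\mu_j^{N_j}\leq e^{-L}$, and consider the Cartesian product
\[
A=A_1^{N_1}\times\cdots\times A_{2s}^{N_{2s}}
\]
in dimension $n=\sum_j n_jN_j$. Its density is at least $\mu_1\cdots\mu_{2s}\,e^{-2sL}$. For each $j$, looking only at the factors $A_j$ shows that $P_j^n(A\times A)\leq e^{-C_1L}$. Now \eqref{eq:some} gives
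\[
e^{-C_1L}\geq(\mu_1\cdots\mu_{2s}/2)^{C_0}\,e^{-2sC_0L},
\]
which is false for large $L$. Hence $D\preceq P_j$ for some $j$, with exponent $C_1$.
\end{proof}

We can now prove the main result. The idea of reducing a general distribution on pairs to cycles is taken from~\cite{HHM}.

\begin{thm}\label{th:main}
Let $P$ and $Q$ be probability distributions on a product $\Omega_1\times\Omega_2$ of finite sets. There is a constant $C\geq 1$ such that
\[
P^n(A\times B)\geq Q^n(A\times B)^C
\]
for all $n$, all $A\subseteq\Omega_1^n$ and all $B\subseteq\Omega_2^n$ if and only if $P$ and $Q$ have the same marginals and $\supp Q\subseteq\supp P$.
\end{thm}

\begin{proof}
Suppose first that $Q\preceq P$. Taking $n=1$ and singletons $A,B$ gives $\supp Q\subseteq\supp P$. If, say, the first marginals differed, we could take $B=\Omega_2^n$ and let $A$ consist of the sequences whose letter frequencies are sufficiently close to the first marginal of $Q$. Then $Q^n(A\times B)\to1$ while $P^n(A\times B)\to0$, a contradiction.

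For the converse, fix $P$, and let $\eta$ be its smallest positive value. We use induction on the number of points at which $F=P-Q$ is nonzero, the case $F=0$ being trivial. Form a directed graph on the disjoint union of $\Omega_1$ and $\Omega_2$, with an arc from $a\in\Omega_1$ to $b\in\Omega_2$ if $F(a,b)>0$, and from $b$ to $a$ if $F(a,b)<0$. All row and column sums of $F$ vanish, so every vertex with an incoming arc has an outgoing one. If $F\neq0$, the graph therefore contains a directed cycle. That is, there are distinct $a_x\in\Omega_1$ and distinct $b_x\in\Omega_2$, indexed by $x\in\Z/s\Z$, such that
\[
F(a_x,b_x)<0<F(a_x,b_{x+1})
\]
for all $x$. These inequalities force $s\geq2$.

Let $D'$ and $E'$ be the images of $D$ and $E$ under $(x,y)\mapsto(a_x,b_y)$. By Proposition~\ref{pr:cycle}, $D'\preceq D'+\theta(E'-D')$ for some $\theta>0$. Let $c$ be $s$ times the smallest value of $|F|$ on the $2s$ arcs of the cycle, and put
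\[
Q_t=Q+t(E'-D')\qquad(0\leq t\leq c).
\]
Each $Q_t$ has the same marginals as $P$, and its value at every point lies between those of $Q$ and $P$. In particular, it is a probability distribution supported in $\supp P$.

At $(a_x,b_x)$ we have $Q>P$. This point therefore lies in $\supp Q$, hence in $\supp P$, and so
\[
Q_t(a_x,b_x)\geq P(a_x,b_x)\geq\eta.
\]
Thus $Q_t\geq\eta D'$ for all $t\in[0,c]$. By Proposition~\ref{pr:move}, $Q_t\preceq Q_{t'}$ whenever $t\leq t'\leq\min(c,t+\eta\theta)$. After finitely many steps we reach $Q\preceq Q_c$. Finally, $P-Q_c$ is nonzero at fewer points than $P-Q$, so $Q_c\preceq P$ by induction. Hence $Q\preceq P$.
\end{proof}

The theorem can be restated as an inequality between norms. When $P$ has full support and $Q$ is the product of its marginals, the next corollary is the reverse hypercontractive inequality of~\cite{MOS}, apart from the value of the exponent.

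\begin{cor}\label{co:norm}
If $P$ and $Q$ have the same marginals and $\supp Q\subseteq\supp P$, then, with $C$ as in Theorem~\ref{th:main}, all nonnegative functions $f$ on $\Omega_1^n$ and $g$ on $\Omega_2^n$ satisfy
\[
\E_{P^n}\bigl[f(X)g(Y)\bigr]\geq\Bigl(\E_{Q^n}\bigl[(f(X)g(Y))^{1/C}\bigr]\Bigr)^C.
\]
\end{cor}

\begin{proof}
Fix $n$, $f$ and $g$. The tensor powers $f^{\otimes N}$ and $g^{\otimes N}$ take only $N^{O(1)}$ values as $N\to\infty$. Writing $A_a$ and $B_b$ for the sets on which they equal $a$ and $b$ respectively, we have
\begin{align*}
\bigl(\E_{Q^n}[(fg)^{1/C}]\bigr)^N&=\sum_{a,b}(ab)^{1/C}Q^{nN}(A_a\times B_b)\\
&\leq\sum_{a,b}\bigl(ab\,P^{nN}(A_a\times B_b)\bigr)^{1/C}\leq N^{O(1)}\bigl(\E_{P^n}[fg]\bigr)^{N/C}.
\end{align*}
Take $N$th roots and let $N\to\infty$.
\end{proof}

\begin{cor}\label{co:markov}
The inequality \eqref{eq:question} holds whenever $\ell=2$. More generally, let $K$ be a Markov kernel on a finite set $\Omega$, with stationary distribution $\pi$ and with $K(a,a)>0$ for all $a$. Let $X_1,X_2,\ldots\in\Omega^n$ be the successive states of $n$ independent stationary copies of the chain. Then there is a constant $C=C(K,\pi)$ such that
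\[
\Pr(X_1,\ldots,X_\ell\in A)\geq\pi^n(A)^{C^{\ell-1}}
\]
for all $n$, all $\ell$ and all $A\subseteq\Omega^n$.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{th:main} with $Q=\Delta_\pi$. For the second, let $P(a,b)=\pi(a)K(a,b)$, and let $h_\ell(x)$ be the probability that the first $\ell$ states lie in $A$ when the first state is $x$. Then $0\leq h_\ell\leq 1_A$, so Corollary~\ref{co:norm} with $Q=\Delta_\pi$ gives
\[
\E_{\pi^n}h_{\ell+1}=\E_{P^n}\bigl[1_A(X)h_\ell(Y)\bigr]\geq\bigl(\E_{\pi^n}h_\ell^{1/C}\bigr)^C\geq\bigl(\E_{\pi^n}h_\ell\bigr)^C.
\]
Since $h_1=1_A$, the result follows by induction.
\end{proof}

The freedom to take $Q$ off the diagonal has a consequence in information theory. Suppose two observers see $X$ and $Y$ respectively, and must decide, exchanging $o(n)$ bits, whether $(X,Y)$ has distribution $Q^n$ or $W^n$. The set of inputs on which a deterministic protocol answers $Q^n$ is a union of $e^{o(n)}$ boxes. Let $\kappa$ be the minimum of the relative entropy $\KL(P\|W)$ over all $P$ with the same marginals as $Q$. By testing letter frequencies, the observers can succeed with high probability under $Q^n$ and err with probability at most $e^{-\kappa n+o(n)}$ under $W^n$~\cite{Han}. Shalaby and Papamarcou~\cite{SP} proved that the exponent $\kappa$ is optimal when $W$ has full support. That hypothesis can be weakened to absolute continuity.

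\begin{cor}
Suppose that $\supp Q\subseteq\supp W$. If $T_n$ is a union of $e^{o(n)}$ boxes and $Q^n(T_n)$ is bounded away from $0$, then $W^n(T_n)\geq e^{-\kappa n-o(n)}$.
\end{cor}

\begin{proof}
Let $P^*$ attain the minimum $\kappa$, which is finite because $\KL(Q\|W)$ is. For $0<\delta<1$, put $P=(1-\delta)P^*+\delta Q$, so that $\supp Q\subseteq\supp P\subseteq\supp W$. One of the boxes $\mathcal B\subseteq T_n$ has $Q^n(\mathcal B)\geq e^{-o(n)}$, and so $P^n(\mathcal B)\geq e^{-o(n)}$ by Theorem~\ref{th:main}. Under $P^n$, the quantity $\log(P^n/W^n)$ is a sum of $n$ independent copies of a bounded variable of mean $\KL(P\|W)$. It therefore exceeds $n(\KL(P\|W)+\delta)$ with exponentially small probability. For large $n$ it follows that
\[
W^n(\mathcal B)\geq\tfrac12P^n(\mathcal B)\,e^{-n(\KL(P\|W)+\delta)}.
\]
As $\delta\to0$ we have $\KL(P\|W)\to\kappa$, and the claim follows.
\end{proof}

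We finish by returning to three-term progressions. Here the place of Proposition~\ref{pr:cycle} is taken by the removal lemma which Fox and Lov\'asz~\cite{FL} derived from the multicolored form of the Ellenberg--Gijswijt bound. It states that for each prime $p$ there is a constant $C_p$ with the following property. If $G$ is a finite vector space over $\F_p$, if $0<\epsilon<1$, and if $A_1,A_2,A_3\subseteq G$ are such that $A_1\times A_2\times A_3$ contains fewer than $(\epsilon/3)^{C_p}|G|^2$ triples with sum zero, then all these triples can be destroyed by deleting at most $\epsilon|G|$ elements from each $A_i$.

\begin{thm}\label{th:three}
Let $\alpha,\beta,\gamma$ be nonzero elements of $\F_q$ with sum $0$, and let $R\subseteq\F_q^3$ be the set of solutions of $\alpha x+\beta y+\gamma z=0$. Let $P$ be any probability distribution with support $R$ whose three marginals are all equal to $\pi$. Then $\Delta_\pi\preceq P$, and so \eqref{eq:question} holds.
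\end{thm}

\begin{proof}
Let $U$ be the uniform distribution on $R$; its marginals are uniform. We claim that
\begin{equation}\label{eq:uniform}
Q\preceq U\qquad\text{for every distribution $Q$ on $R$ with uniform marginals.}
\end{equation}
Indeed, let $\mathcal B=A_1\times A_2\times A_3$ be a box with $Q^n(\mathcal B)=\delta>0$. Deleting at most $\delta q^n/4$ elements from each $A_i$ lowers $Q^n(\mathcal B)$ by at most $3\delta/4$, so some solution survives. The removal lemma, applied to $\alpha A_1$, $\beta A_2$ and $\gamma A_3$, then gives $U^n(\mathcal B)\geq(\delta/12)^{C_p}$, where $p$ is the characteristic of $\F_q$. Applying this to Cartesian powers of $\mathcal B$ and taking roots removes the factor $12$, and proves \eqref{eq:uniform}.

Let $\upsilon$ be the uniform distribution on $\F_q$. Since $\pi$ is everywhere positive, $\Delta_\pi\geq\lambda\Delta_\upsilon$ for some $\lambda>0$. By \eqref{eq:uniform} and Proposition~\ref{pr:move},
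\[
\Delta_\pi\preceq V_0:=\Delta_\pi+\lambda(U-\Delta_\upsilon).
\]
The distribution $V_0$ has support $R$ and marginals $\pi$. Put $V_t=V_0+t(P-V_0)$ for $0\leq t\leq1$, and choose $\eta>0$ such that $V_t\geq\eta$ on $R$ for all these $t$. For sufficiently small $\tau>0$, the function $Q=U-\tau(P-V_0)$ is a probability distribution on $R$ with uniform marginals. We have $V_t\geq\eta Q$ and $U-Q=\tau(P-V_0)$. So \eqref{eq:uniform} and Proposition~\ref{pr:move} give $V_t\preceq V_{t'}$ whenever $t\leq t'\leq\min(1,t+\eta\tau)$. Hence $V_0\preceq V_1=P$.
\end{proof}

\begin{cor}
The inequality \eqref{eq:question} holds whenever $\ell=3$ and $|\Omega|=2$.
\end{cor}

\begin{proof}
Take $\Omega=\{0,1\}$. Write $[v]$ for the point mass at $v\in\{0,1\}^3$, write $v_1,v_2,v_3$ for the unit vectors, and write $\bar v_i$ for their complements. Equality of the marginals means that $c=P(v_i)-P(\bar v_i)$ does not depend on $i$. Exchanging $0$ and $1$ if necessary, we may assume $c\geq0$. Put
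\[
F_i=[v_i]+[\bar v_i]-[000]-[111]\quad(1\leq i\leq3),\qquad F_4=[v_1]+[v_2]+[v_3]-2[000]-[111].
\]
Then
\begin{equation}\label{eq:decomp}
P-\Delta_\pi=\sum_{i=1}^3P(\bar v_i)F_i+cF_4,
\end{equation}
because the two sides agree off the diagonal and both have vanishing marginals.

Let $Q=\frac12([000]+[111])$. We have $Q\preceq Q+\frac14F_i$ for $i\leq3$. To see this, note that under both distributions the two entries other than the $i$th are equal. We may therefore intersect the corresponding two sides of a box, and apply Theorem~\ref{th:main} to the uniform distributions on $\{0,1\}^2$ and on its diagonal.

Next let $Q'=\frac13(2[000]+[111])$. Apply Theorem~\ref{th:three} to the uniform distribution on the solutions of $x+y+z=0$ in $\F_3$, and push forward along the indicator function of $0$. The result is $Q'\preceq Q'+\frac29F_4$.

Now start from $\Delta_\pi$ and add the four terms of \eqref{eq:decomp} one after another. The masses at $000$ and $111$ only decrease, so they never fall below $\eta=\min(P(000),P(111))>0$. Every distribution along the way is thus pointwise at least $\eta Q$ and at least $\eta Q'$. By Proposition~\ref{pr:move}, each term can be added in finitely many steps, each of which respects $\preceq$. Hence $\Delta_\pi\preceq P$.
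\end{proof}

\end{document}
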